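# On the slope decomposition theorem for $p$-adic differential equations

Claude

*Autonomous unpublished manuscript*

## Table of contents

1. Introduction
2. The normalized determinant
3. Decomposition at a fixed radius
4. Variation with the radius
5. The decomposition theorem according to $p$-adic slopes

## 1. Introduction

This article gives a short proof of the main theorem of Christol and Mebkhout's paper [C-M], the decomposition of a solvable differential module according to its $p$-adic slopes.

Let $K$ be a field of characteristic zero, complete for a $p$-adic absolute value. Let $\mathcal R$ be the ring of Laurent series over $K$ that converge on some annulus $1-\varepsilon<|x|<1$. A differential module $M$ over $\mathcal R$ is a free module of finite rank with an action $D$ of $d/dx$. It is *solvable at* $1$ if its radius of convergence $R(M,\rho)$ at the generic point $t_\rho$ tends to $1$ with $\rho$.

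**THEOREM 5.2-1** ([C-M, 6.1-14]). *Suppose that $K$ is maximally complete, for instance finite over $\mathbb Q_p$, and that $M$ is solvable at $1$. There is an exact sequence of differential modules over $\mathcal R$*
$$0\to M_{>0}\to M\to M^{\le 0}\to 0$$
*such that, for all $\rho$ close to $1$, one has $R(M^{\le0},\rho)=\rho$ and every nonzero solution of $M_{>0}$ at $t_\rho$ has radius of convergence less than $\rho$.*

The same proof separates all the slopes, shows that the sum is direct, and gives the Hasse–Arf property (Theorem 5.1-1). It works over any complete $K$ if one allows projective summands. No result on $p$-adic differential equations is assumed. Beyond elementary ultrametric analysis we quote only Lazard's theorem, to see that the summands are free. The applications in [C-M] to indices and Betti numbers also rely on the theory of exponents, and we do not repeat them.

The idea is as follows. On functions of $x^{p^h}$ the derivation has norm at most $p^{-h}/\rho$. Hence $D$ is a limit, in operator norm, of matrices of size $p^h\operatorname{rank}M$ whose entries are functions of $x^{p^h}$. For a suitable $U=p^bD^N$, the projector that separates the large radii from the small ones is
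$$\Pi=\lim_{k\to\infty}(1-U)^{-p^k}.$$
It is analytic wherever the determinant $g$ of a matrix approximating $1-U$ has no zeros. The $p^h$-th root of $|g|_\rho$ computes the product of the small radii. Since $g$ is a function of $x^{p^h}$, this product has integral logarithmic slopes, and convexity then excludes zeros near the boundary.

The original proof uses the Frobenius antecedents of [C-D], two-sided estimates for the iterates of the connection, non-separated locally convex topologies and a compactness argument. The simplest proof previously known to us is Kedlaya's ([Ke, 12.6.4]; see also [K-X]). It treats the radii below $p^{-1/(p-1)}\rho$ by cyclic vectors and by Newton polygons and factorizations of twisted polynomials. It then computes the radii of a Frobenius descendant, and uses descendants to extend the variation and decomposition theorems to the other radii. Poineau and Pulita [P-P] deduce the theorem from a decomposition on Berkovich curves, which rests on the Dwork–Robba decomposition [D-R] and on the continuity of the radii. The proof below treats all radii at once. It needs no cyclic vector, no factorization theorem, and no information on how radii change under Frobenius.

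Several ideas are borrowed. The seminorm in §3.1 is a variant of Robba's [R], which also underlies [C-M]. The decomposition at a fixed radius goes back to Robba as well; see [O] for general fields. Azzouz [Az₁], [Az₂] decomposes modules by the spectrum of the connection, which she computes using cyclic bases and Frobenius push-forward. Restricting scalars to functions of $x^{p^h}$ is the idea behind Kedlaya's descendants. The statement of Theorem 4.2-1, and the plan of combining convexity with integrality, come from [Ke, Ch. 11–12]. Our determinant is modelled on that of Fuglede and Kadison [F-K], and the integrality argument resembles Avila's quantization of acceleration [Av]. What we believe to be new is the use of this determinant to control both the radii and the projector.

Section 2 constructs the determinant. Section 3 computes it and constructs the projector for fixed $\rho$. Section 4 lets $\rho$ vary, and Section 5 lets $\rho$ tend to $1$.

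## Notations

We normalize $|p|=1/p$ and put $\omega=p^{-1/(p-1)}=\lim|n!|^{1/n}$. Throughout, $r=-\log\rho$.

*Functions.* For an open interval $I\subset\,]0,\infty[$, let $\mathcal A(I)$ be the ring of Laurent series converging for $|x|\in I$. It is complete for the family of multiplicative norms $|\sum a_nx^n|_\rho=\max|a_n|\rho^n$, $\rho\in I$. Let $\mathcal A_h(I)$ be the subring of series in $x^{p^h}$.

For $0\neq g\in\mathcal A_h(I)$, the function $r\mapsto\log|g|_\rho$ is convex and piecewise affine, with slopes in $p^h\mathbb Z$. If it is affine, a single monomial strictly dominates $g$ throughout $I$, and a geometric series shows that $g$ is a unit of $\mathcal A_h(I)$.

Let $E_\rho$ be the completion of $K(x)$ for $|\cdot|_\rho$. It contains $\mathcal A(I)$ when $\rho\in I$. For $a\in E_\rho$ one has $|a^{(n)}/n!|\le\rho^{-n}|a|$. This is clear for polynomials, and it extends to quotients because it says that $a(x+z)/a(x)$ lies in the multiplicative group of series $1+\sum_{n\ge1}c_nz^n$ with $|c_n|\le\rho^{-n}$. Thus for each $\tau>\omega/\rho$ there is a constant $C_\tau$ such that
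$$|a^{(n)}|\le C_\tau\,\tau^n|a|\qquad(a\in E_\rho,\ n\ge0).\tag{1}$$

*Operators.* Let $V$ be a differential module over $E_\rho$, with basis $e_1,\dots,e_m$ and the associated supremum norm. The Leibniz formulas are
$$D^n(av)=\sum_j\binom nj a^{(j)}D^{n-j}v,\qquad aD^nv=\sum_j(-1)^j\binom njD^{n-j}(a^{(j)}v).\tag{2}$$
An *operator* is a bounded $K$-linear endomorphism $u$ of $V$. We write $|u|$ for its norm and $|u|_{\rm sp}=\lim|u^n|^{1/n}$. The latter does not depend on the norm of $V$, since all $E_\rho$-norms on $V$ are equivalent. A map is *horizontal* if it is linear over the ring of functions and commutes with $D$. We shall use the following fact.

**(T)** *If $u$ preserves a flag of $E_\rho$-subspaces, then $|u|_{\rm sp}$ is the maximum of its spectral norms on the successive quotients. If $u$ is invertible on these quotients, then it is invertible and $u^{-1}$ preserves the flag.*

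Indeed, $u$ is block triangular in an adapted basis. For fixed $n$, the off-diagonal blocks of $u^n$ can be made arbitrarily small by rescaling this basis by powers of $p$.

*Radii.* Put $\sigma(V)=\max(\omega/\rho,|D|_{\rm sp})$. By (1) and (2), for any finite generating family $(v_l)$ of $V$,
$$\sigma(V)=\max\Big(\omega/\rho,\ \limsup_n\max_l|D^nv_l|^{1/n}\Big).\tag{3}$$
For a module $M$ over $\mathcal A(I)$, write $M_\rho=E_\rho\otimes M$, and $M_J=\mathcal A(J)\otimes M$ for $J\subset I$. By (3), the radius of convergence defined in [C-M, 4.1] is
$$R(M,\rho)=\omega/\sigma(M_\rho).$$

A generic point $t=t_\rho$ is the image of $x$ under an isometric $K$-embedding of $E_\rho$ in a complete field $\Omega$. A *solution* of $V$ is a horizontal map $y:V\to\Omega[[x-t]]$, where $E_\rho$ acts through Taylor expansion. Its *radius* is the largest $R\le\rho$ such that all the $y(v)$ converge for $|x-t|<R$. It suffices to test this on generators. The solutions of $M$ at $t_\rho$ are those of $M_\rho$.

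## 2. The normalized determinant

In Sections 2 and 3 we fix $\rho$ and a differential module $V$ of dimension $m$ over $E_\rho$.

2.1. *Approximation of the connection by matrices.* Let $E_{\rho,h}$ be the closure of $K(x^{p^h})$ in $E_\rho$. The vectors $x^ke_l$, for $0\le k<p^h$ and $1\le l\le m$, form an orthogonal basis of $V$ over $E_{\rho,h}$. Call this basis $(\epsilon_\mu)$.

*Definition* 2.1-1. An operator has *level* $h$ if it is $E_{\rho,h}$-linear. It is *approximable* if it is a limit in norm of operators of finite level.

An operator of level $h$ also has level $h+1$, so the approximable operators form a closed algebra. If $u$ has level $h$ and $u\epsilon_\nu=\sum_\mu u_{\mu\nu}\epsilon_\mu$, then
$$|u|=\max_{\mu,\nu}|u_{\mu\nu}|\,|\epsilon_\mu|/|\epsilon_\nu|.\tag{4}$$

Let $D_h$ be the operator of level $h$ that agrees with $D$ on the $\epsilon_\mu$. For $a\in E_{\rho,h}$ we have $(D-D_h)(a\epsilon_\mu)=a'\epsilon_\mu$. Moreover $|a'|\le p^{-h}\rho^{-1}|a|$: this is clear for polynomials in $x^{p^h}$, and it passes to quotients and limits. Hence
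$$|D-D_h|\le p^{-h}/\rho.\tag{5}$$
In particular, every polynomial in $D$ with coefficients in $K$ is approximable.

**LEMMA 2.1-2.** *If $u$ is approximable and $uw=1$ for some operator $w$, then $u$ is invertible.*

*Proof.* Take $u'$ of finite level with $|u'-u|\,|w|<1$. Then $u'w$ is invertible. So $u'$ is a surjective endomorphism of a finite-dimensional vector space, and is therefore invertible. Thus $w$ is invertible and $u=w^{-1}$. ∎

2.2. *The determinant.*

**PROPOSITION 2.2-1.** *The invertible approximable operators form a group, and there is a homomorphism $\operatorname{Det}$ from this group to $\mathbb R_{>0}$ with the following properties.*

1) *If $u$ has level $h$, then $\operatorname{Det}u=|\det_{E_{\rho,h}}u|^{1/p^h}$.*

2) *One has $|u^{-1}|_{\rm sp}^{-m}\le\operatorname{Det}u\le|u|_{\rm sp}^m$. In particular, $\operatorname{Det}(1-w)=1$ if $w$ is approximable and $|w|_{\rm sp}<1$.*

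3) *If $u\in K[D]$ is invertible on the Jordan–Hölder factors of $V$, then $\operatorname{Det}u$ is the product of its determinants on these factors.*

*Proof.* For operators of finite level, take 1) as the definition. It does not depend on $h$: passing to $h+1$ replaces the determinant by its norm in the extension $E_{\rho,h}/E_{\rho,h+1}$ of complete fields, which has degree $p$. Expanding the determinant and using (4) gives $\operatorname{Det}u\le|u|^m$.

Let $u$ be invertible and let $u_n\to u$, with $u_n$ of finite level. For large $n$ the $u_n$ are invertible, and $u_n^{-1}\to u^{-1}$. For large $n$ and $n'$ we have $|u_n^{-1}u_{n'}|\le1$, so $\operatorname{Det}u_{n'}\le\operatorname{Det}u_n$. By symmetry the sequence $\operatorname{Det}u_n$ is eventually constant. Define $\operatorname{Det}u$ to be its final value. Interlacing two sequences shows that this value depends only on $u$.

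Multiplicativity and the bound $\operatorname{Det}u\le|u|^m$ pass to the limit. Applying the bound to $u^{\pm n}$ gives the inequalities in 2). If $|w|_{\rm sp}<1$, the operators $(1-w)^{\pm n}$ are power series in $w$ with integer coefficients. They are therefore uniformly bounded, and $\operatorname{Det}(1-w)=1$.

For 3), form $D_h$ from a basis adapted to a Jordan–Hölder series. It preserves the series and induces the corresponding approximation on each factor. The assertion follows from the formula for a block triangular determinant. ∎

## 3. Decomposition at a fixed radius

3.1. *The inverse of the connection.*

**THEOREM 3.1-1.** *If $V$ is irreducible and $\sigma=\sigma(V)>\omega/\rho$, then $D$ is invertible and $|D^{-1}|_{\rm sp}=1/\sigma$.*

*Proof.* Fix $\tau$ with $\omega/\rho<\tau<\sigma$. Define an ultrametric seminorm on $V$ by
$$\|v\|=\inf\Big\{\max_k\tau^k|v_k|\ :\ v=\sum_{k\ge0}D^kv_k,\ \text{a finite sum}\Big\}.$$
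Clearly $\|Dv\|\le\tau\|v\|$. By (1) and the second formula in (2), $\|av\|\le C_\tau|a|\,\|v\|$ for $a\in E_\rho$. The kernel of the seminorm is thus a differential submodule.

Suppose this kernel is zero. Then $\sup_{a\ne0}\|av\|/|a|$ is an $E_\rho$-norm equivalent to $\|\cdot\|$. So $\|\cdot\|$ is equivalent to $|\cdot|$, and $|D|_{\rm sp}\le\tau$, a contradiction. Since $V$ is irreducible, the seminorm vanishes identically.

We can therefore write $e_l=\sum_{k=0}^dD^kv_{k,l}$ with $C_\tau\tau^k|v_{k,l}|<1$. By (2) we get $1=\sum_{k=0}^dD^kQ_k$, where
$$Q_k\Big(\sum_la_le_l\Big)=\sum_l\sum_{j=0}^{d-k}(-1)^j\binom{k+j}{j}a_l^{(j)}v_{k+j,l}.$$
By (1), $|Q_k|<\tau^{-k}$. Setting $P_k=Q_k(1-Q_0)^{-1}$, we obtain
$$1=\sum_{k=1}^dD^kP_k,\qquad|P_k|\le\tau^{-k}.$$
So $D$ has a right inverse, and it is invertible by Lemma 2.1-2. Multiplying on the left by $D^{-n}$ gives
$$\tau^n|D^{-n}|\le\max_{1\le k\le d}\tau^{n-k}|D^{-(n-k)}|.$$
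Hence $\tau^n|D^{-n}|$ is bounded, and $|D^{-1}|_{\rm sp}\le1/\tau$. Letting $\tau\to\sigma$ gives $|D^{-1}|_{\rm sp}\le1/\sigma$. The opposite inequality follows from $1\le|D^n|\,|D^{-n}|$. ∎

*Definition* 3.1-2. Let $\sigma_1\ge\dots\ge\sigma_m$ be the numbers $\sigma(W)$, where $W$ runs through the Jordan–Hölder factors of $V$ and each $\sigma(W)$ is repeated $\dim W$ times. Put $\sigma_{m+1}=\omega/\rho$.

By (T), $\sigma_1=\sigma(V)$.

**COROLLARY 3.1-3.** *If $\sigma_1=\dots=\sigma_m=\sigma>\omega/\rho$, every nonzero solution of $V$ has radius exactly $\omega/\sigma$.*

*Proof.* By the theorem and (T), $|D|_{\rm sp}=\sigma$ and $|D^{-1}|_{\rm sp}=1/\sigma$. Let $y$ be a solution and let $\ell(v)$ be the constant term of $y(v)$. The map $\ell:V\to\Omega$ is $E_\rho$-linear, hence bounded, and
$$y(v)=\sum_n\ell(D^nv)\,(x-t)^n/n!.$$
So the radius is at least $\omega/\sigma$. If it is larger, then $|\ell(D^ne_l)|=O(\tau^n)$ for some $\tau\in\,]\omega/\rho,\sigma[$ and all $l$. By (1) and (2), $|\ell D^n|=O(\tau^n)$. Then $|\ell|\le|\ell D^n|\,|D^{-n}|\to0$, so $y=0$. ∎

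3.2. *The determinant formula and the projector.* For integers $b$ and $N\ge1$, put
$$\tau=p^{b/N},\qquad U=p^bD^N.$$

**PROPOSITION 3.2-1.** *Suppose that $\tau>\omega/\rho$ and that $\tau$ is none of the $\sigma_j$. Then $1-U$ is invertible and*
$$\operatorname{Det}(1-U)=\prod_{j=1}^m\max(1,\sigma_j/\tau)^N.\tag{6}$$
*The limit $\Pi=\lim_k(1-U)^{-p^k}$ exists and is a horizontal projector. The Jordan–Hölder factors $W$ of its image satisfy $\sigma(W)<\tau$, and those of its kernel satisfy $\sigma(W)>\tau$.*

*Proof.* Write $S=(1-U)^{-1}$ and $Z=S^2-S$ whenever they are defined. We first work on one factor $W$ of a Jordan–Hölder series.

If $\sigma(W)<\tau$, then $|U|_{\rm sp}<1$. So $S$ exists, $|S-1|_{\rm sp}<1$, and $\operatorname{Det}(1-U)=1$.

If $\sigma(W)>\tau$, Theorem 3.1-1 gives $|U|_{\rm sp}=|U^{-1}|_{\rm sp}^{-1}=(\sigma(W)/\tau)^N>1$. Since $1-U=-U(1-U^{-1})$, the operator $S$ exists and $|S|_{\rm sp}<1$. By 2.2-1, 2),
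$$\operatorname{Det}(1-U)=(\sigma(W)/\tau)^{N\dim W}.$$

Returning to $V$, we conclude from (T) and 2.2-1, 3) that $S$ exists, that $|Z|_{\rm sp}<1$, and that (6) holds.

Convergence is the usual lifting of idempotents. Let $\mathfrak a$ be the ideal $(p,Z)$ of the ring $\mathbb Z[S]$. The group $\mathfrak a^k$ is generated by the $p^iZ^j$ and $p^iZ^jS$ with $i+j\ge k$, so its elements tend uniformly to $0$ as $k\to\infty$. The congruences $S^p\equiv S^2\equiv S\pmod{\mathfrak a}$ give
$$S^{p^{k+1}}\equiv S^{2p^k}\equiv S^{p^k}\pmod{\mathfrak a^{k+1}}.$$
Thus $\Pi$ exists and $\Pi^2=\Pi$. It commutes with every operator that commutes with $D$.

Put $Y=[\Pi,x]$. Since $[D,\Pi]=0$ and $[D,x]=1$, the operator $Y$ commutes with $D$, hence with $\Pi$. Therefore $Y=[\Pi^2,x]=2\Pi Y$. As $(1-2\Pi)^2=1$, this forces $Y=0$. So $\Pi$ is $K(x)$-linear, and $E_\rho$-linear by continuity.

Finally, $\Pi$ preserves the Jordan–Hölder series, because $S$ does. It induces $0$ on the factors with $\sigma(W)>\tau$, where $|S|_{\rm sp}<1$. On the other factors the operators $S^{-p^k}$ are uniformly bounded, so $\Pi$ induces an injective projector, which is the identity. ∎

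*Remark* 3.2-2. There is no nonzero horizontal map between modules without a common Jordan–Hölder factor. So $\Pi$ is the only horizontal projector whose image and kernel have the stated factors. It depends only on the number $i$ of the $\sigma_j$ that exceed $\tau$, and we denote it by $\Pi_i$. For the same reason, $\Pi_i\Pi_k=\Pi_k\Pi_i=\Pi_i$ when $k\le i$ and both are defined.

## 4. Variation with the radius

Let $M$ be a differential module over $\mathcal A(I)$ with basis $e_1,\dots,e_m$. We apply the preceding constructions to each $M_\rho$, using this basis, and write $\sigma_j(\rho)$, $\operatorname{Det}_\rho$ and $\Pi_{i,\rho}$.

4.1. *Local form of the determinant.*

**LEMMA 4.1-1.** *Suppose that $1-U$ is invertible on $M_{\rho_0}$. There are an open interval $J\ni\rho_0$, an integer $h$ and a nonzero $g\in\mathcal A_h(I)$ such that, for all $\rho\in J$, the operator $1-U$ is invertible on $M_\rho$ and*
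$$\operatorname{Det}_\rho(1-U)=|g|_\rho^{1/p^h}.$$
*If $g$ is a unit of $\mathcal A_h(J')$ for an open interval $J'\subset J$, then $1-U$ is bijective on $M_{J'}$.*

*Proof.* Put $u=1-U$ and $u_h=1-p^bD_h^N$. In the basis $(x^ke_l)$, the matrix of $u_h$ is independent of $\rho$ and has entries in $\mathcal A_h(I)$. Since $|D|_\rho$ is locally bounded in $\rho$, (5) gives $|u-u_h|_\rho\le Cp^{-h}$ on a fixed neighbourhood of $\rho_0$, with $C$ independent of $h$ and $\rho$.

On $M_{\rho_0}$, the operator $u_h$ is invertible for large $h$ and $u_h^{-1}\to u^{-1}$. Fix $h$ so large that
$$Cp^{-h}|u_h^{-1}|_{\rho_0}<1,$$
and let $g=\det u_h\ne0$. The entries of $u_h^{-1}$ lie in $g^{-1}\mathcal A_h(I)$. So $u_h$ is invertible on every $M_\rho$, and $|u_h^{-1}|_\rho$ is continuous in $\rho$ by (4). The displayed inequality therefore persists on an interval $J\ni\rho_0$. There we have
$$u=u_h(1-w),\qquad w=u_h^{-1}(u_h-u),\qquad|w|_\rho<1,$$
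and Proposition 2.2-1 gives the first assertion.

If $g$ is a unit on $J'$, then $u_h^{-1}$ and $w$ preserve $M_{J'}$. For $v\in M_{J'}$, the series $u^{-1}v=\sum_nw^nu_h^{-1}v$ converges for each $\rho\in J'$, hence in $M_{J'}$. ∎

4.2. *Integrality and analyticity.* Put
$$f_j(r)=\log\big(\rho\,\sigma_j(\rho)/\omega\big),\qquad F_i=f_1+\dots+f_i.$$
Thus $f_1\ge\dots\ge f_m\ge f_{m+1}=0$ and $f_1(r)=\log(\rho/R(M,\rho))$.

**THEOREM 4.2-1.** *Let $1\le i\le m$.*

1) *If $f_i(r_0)>f_{i+1}(r_0)$, then $f_i>f_{i+1}$ near $r_0$, and $F_i$ is convex and piecewise affine with integer slopes near $r_0$.*

2) *If $f_i>f_{i+1}$ on the whole interval and $F_i$ is affine, then the $\Pi_{i,\rho}$ are all induced by one horizontal projector $\Pi_i$ of $M$.*

*Proof.* 1) Let $G=\,]\sigma_{i+1}(\rho_0),\sigma_i(\rho_0)[\,\cap\,p^{\mathbb Q}$. For $\tau=p^{b/N}\in G$, put
$$\psi_\tau(\rho)=N^{-1}\log\operatorname{Det}_\rho(1-p^bD^N).$$
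By 3.2-1 and 4.1-1, this function is defined and continuous near $\rho_0$, where we may also assume $\tau>\omega/\rho$. By (6), it equals $\sum_j\max(0,\log(\sigma_j(\rho)/\tau))$ whenever $\tau$ is none of the $\sigma_j(\rho)$.

We claim that, for each $\tau\in G$,
$$\sigma_{i+1}(\rho)<\tau<\sigma_i(\rho)\quad\text{for $\rho$ near $\rho_0$.}\tag{7}$$
Take a set $T\subset G$ with $m+2$ elements. For $\tau'<\tau''$ in $T$, the quotient
$$\frac{\psi_{\tau'}(\rho)-\psi_{\tau''}(\rho)}{\log(\tau''/\tau')}$$
equals $i$ at $\rho_0$. For $\rho$ near $\rho_0$, all these quotients therefore lie in $]i-1,i+1[$. Given such a $\rho$, choose $\tau'<\tau''$ in $T$ different from $\sigma_1(\rho),\dots,\sigma_m(\rho)$. Each index $j\le m$ then contributes to the quotient a number in $[0,1]$, which is $0$ if $\sigma_j(\rho)<\tau'$ and $1$ if $\sigma_j(\rho)>\tau''$. It follows that
$$\sigma_i(\rho)>\min T,\qquad\sigma_{i+1}(\rho)<\max T.$$
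(For $i=m$ the second inequality is just $\omega/\rho<\max T$.) Taking $T$ first above $\tau$ and then below $\tau$ proves (7).

By (6), (7) and Lemma 4.1-1, near $r_0$ we have
$$N\big(F_i(r)+ir+i\log(\omega/\tau)\big)=p^{-h}\log|g|_\rho,\qquad g\in\mathcal A_h(I).\tag{8}$$
So $NF_i$ is convex and piecewise affine with integer slopes near $r_0$. This applies to every sufficiently large $N$, because $G$ then contains a number of the form $p^{b/N}$. Using two consecutive values of $N$ shows that $F_i$ itself has integer slopes.

2) Fix $\rho_0\in I$ and $\tau=p^{b/N}\in G$. Take an interval $J\ni\rho_0$ on which (7), (8) and Lemma 4.1-1 hold. Since $F_i$ is affine, (8) shows that $g$ is a unit on $J$. So $1-U$ is bijective on $M_J$.

The vectors $(1-U)^{-p^k}e_l$ therefore lie in $M_J$. By Proposition 3.2-1, they converge to $\Pi_{i,\rho}e_l$ for each $\rho\in J$, so they converge in $M_J$. Thus a single matrix over $\mathcal A(J)$ represents $\Pi_{i,\rho}$ for all $\rho\in J$.

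On overlapping intervals these matrices consist of the same Laurent series. As $I$ is connected, they form one matrix over $\mathcal A(I)$. It defines a horizontal projector, since this can be checked in any $M_\rho$. ∎

## 5. The decomposition theorem according to $p$-adic slopes

5.1. *Decomposition with respect to all the slopes.*

**THEOREM 5.1-1.** *Let $M$ be a differential module over $\mathcal R$, solvable at $1$. Then $M$ is a finite direct sum of $D$-stable submodules $M^{(\beta)}$, indexed by rational numbers $\beta\ge0$, such that for all $\rho$ close to $1$:*

1) *$R(M^{(0)},\rho)=\rho$;*

2) *for $\beta>0$, every nonzero solution of $M^{(\beta)}$ at $t_\rho$ has radius exactly $\rho^{1+\beta}$.*

*Moreover, $\beta\cdot\operatorname{rank}M^{(\beta)}$ is an integer for every $\beta$.*

*Proof.* Choose a basis, so that $M$ is defined on an annulus $0<r<\varepsilon$. We shall decrease $\varepsilon$ finitely many times. Solvability says that $f_1(r)\to0$ as $r\to0$.

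We split off the slopes one at a time. Suppose that, for some $k\ge0$, the function $F_k$ is linear with integer slope, and that $M$ has a horizontal projector $\Pi_k$ inducing all the $\Pi_{k,\rho}$. We start from $k=0$, $F_0=0$ and $\Pi_0=1$. If $k=m$ we have finished.

Otherwise put $f=f_{k+1}$. We have $\sigma_{k+1}(\rho)=\sigma(\Pi_kM_\rho)$. Formula (3), applied to the generators $\Pi_ke_l$, gives
$$f(r)=\max\Big(0,\ -r-\log\omega+\limsup_n\frac1n\max_l\log|D^n\Pi_ke_l|_\rho\Big).$$
Hence $f$ is convex. Since $0\le f\le f_1$, it tends to $0$ at $0$ and is nondecreasing. If $f$ vanishes somewhere, it vanishes near $0$, and we finish by putting $M^{(0)}=\Pi_kM$. So assume $f>0$.

For a point $r_0$, let $i=i(r_0)>k$ be the largest index with $f_i(r_0)=f(r_0)$. Then $i\le m$ and $f_i(r_0)>f_{i+1}(r_0)$. By Theorem 4.2-1, 1), the function $F_i-F_k$ is convex and piecewise affine with integer slopes near $r_0$. Moreover
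$$F_i-F_k\le(i-k)f,\quad\text{with equality at }r_0.\tag{9}$$
It follows that $f$ has at every point a supporting line with slope in $\frac1{m!}\mathbb Z$. These slopes are nonnegative and nondecreasing in $r_0$, so they are constant for small $r_0$. After decreasing $\varepsilon$, we have $f(r)=\beta r$ with $\beta>0$.

Now (9) says that the function $F_i-F_k-(i-k)\beta r$, which is convex near $r_0$, attains its maximum $0$ at the interior point $r_0$. It therefore vanishes near $r_0$. Together with Theorem 4.2-1, 1), this gives
$$f_{k+1}=\dots=f_i=\beta r>f_{i+1}\tag{10}$$
near $r_0$. Thus $i(r_0)$ is locally constant, hence constant, and (10) holds on all of $]0,\varepsilon[$. In particular $(i-k)\beta$, which is the slope of $F_i-F_k$, is an integer, and $F_i$ is linear with integer slope.

Theorem 4.2-1, 2) now provides the projector $\Pi_i$. By Remark 3.2-2,
$$\Pi_kM=M^{(\beta)}\oplus\Pi_iM,\qquad M^{(\beta)}=(\Pi_k-\Pi_i)M.$$
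The module $M^{(\beta)}$ has rank $i-k$. By (10), all the Jordan–Hölder factors $W$ of $M^{(\beta)}_\rho$ have $\sigma(W)=\omega\rho^{-1-\beta}$, so Corollary 3.1-3 gives 2). We replace $k$ by $i$ and continue. The process stops after at most $m$ steps. ∎

5.2. *The moderate part and the part of positive slopes.* We use Lazard's theorem [L] in the following form: if $K$ is maximally complete, every finitely generated ideal of $\mathcal R$ is principal. Consequently every finitely generated projective $\mathcal R$-module is free. This covers all discretely valued $K$, and in particular the locally compact fields of [C-M, §6].

**THEOREM 5.2-1.** *Suppose that $K$ is maximally complete and that $M$ is solvable at $1$. There is an exact sequence of differential modules over $\mathcal R$*
$$0\to M_{>0}\to M\to M^{\le 0}\to 0$$
*such that, for all $\rho$ close to $1$, one has $R(M^{\le0},\rho)=\rho$ and every nonzero solution of $M_{>0}$ at $t_\rho$ has radius of convergence less than $\rho$. The sequence splits.*

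*Proof.* The $M^{(\beta)}$ are direct summands of $M$, so they are free. Take $M^{\le0}=M^{(0)}$ and $M_{>0}=\bigoplus_{\beta>0}M^{(\beta)}$. A nonzero solution of $M_{>0}$ is nonzero on some $M^{(\beta)}$ with $\beta>0$, so its radius is at most $\rho^{1+\beta}<\rho$. ∎

*Remark* 5.2-2. For any real $\gamma\ge0$, the modules $M_{>\gamma}=\bigoplus_{\beta>\gamma}M^{(\beta)}$ and $M^{\le\gamma}=\bigoplus_{\beta\le\gamma}M^{(\beta)}$ give in the same way the slope filtration of [C-M, 6.1-12, 6.2-1, 6.2-6]. The last assertion of Theorem 5.1-1 says that the Newton polygon has integral vertices. This is [C-M, 8.3-6], obtained there from the local index formula.
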